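\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assum}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\Q{\mathbb{Q}}
\def\cF{\mathcal{F}}
\def\cL{\mathcal{L}}
\def\cP{\mathcal{P}}
\def\cS{\mathcal{S}}
\def\cY{\mathcal{Y}}
\def\cJ{\underline{\mathcal{J}}}
\def\bd{\mathbf{d}}
\def\1{\mathbf{1}}
\def\o{\omega}
\def\O{\Omega}
\def\th{\theta}
\def\Th{\Theta}
\def\si{\sigma}
\def\e{\varepsilon}
\def\f{\varphi}
\def\l{\lambda}
\def\pa{\partial}
\def\Tr{\mathrm{Tr}}

\title{\bf Comparison for Semilinear Path-Dependent PDEs:\\ a Necessary and Sufficient Condition}
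\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper determines when the comparison principle holds for semilinear path-dependent PDEs with continuous, possibly degenerate coefficients and a continuous nonlinearity of at most quadratic growth in the gradient. For bounded semicontinuous semisolutions in the Crandall--Lions sense, comparison holds on every horizon if and only if the associated forward SDE is unique in law and the associated backward SDE has at most one bounded solution. No modulus of continuity is imposed on the data. For Lipschitz nonlinearities, and for many others, comparison is therefore equivalent to weak uniqueness. The key step shows that upper semicontinuous subsolutions are nonlinear submartingales. It also extends the comparison theorem of Ren, Touzi and Zhang \cite{RTZ} to weakly wellposed diffusions, semicontinuous semisolutions and non-Lipschitz nonlinearities. Examples show that the remaining conditions on the nonlinearity cannot be dropped.
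\end{abstract}

\section{Introduction}

This paper characterizes the validity of the comparison principle for the semilinear path-dependent PDE (PPDE)
\begin{equation}\label{PPDE}
-\cL u-F(t,\o,u,\si^{\rm T}\pa_\o u)=0\ \text{ on }[0,T)\times\O,\qquad
\cL u:=\pa_tu+b\cdot\pa_\o u+\tfrac12\Tr[\si\si^{\rm T}\pa^2_{\o\o}u].
\end{equation}
Here $\O$ is the space of continuous $\R^d$-valued paths issued from the origin, the derivatives are those of Dupire \cite{Dupire}, and $b,\si$ depend on $(t,\o)$. The matrix $\si$ may be degenerate. The equation is attached to the forward--backward system
\begin{equation}\label{FB}
dX_s=b(s,X)ds+\si(s,X)dW_s,\qquad dY_s=-F(s,X,Y_s,Z_s)ds+Z_s\cdot dW_s .
\end{equation}

Two kinds of viscosity solutions have been studied for \eqref{PPDE}. In the first, which goes back to Ekren, Keller, Touzi and Zhang \cite{EKTZ,ETZ1,ETZ2}, test functions are tangent in mean. With a dominated family of measures, Ren, Touzi and Zhang \cite{RTZ} proved comparison for continuous semisolutions when $b=0$, $\si$ is Lipschitz in $\o$, and $F$ is Lipschitz in $(y,z)$. They left open the case of the non-dominated family of \cite{ETZ1}. Ren \cite{Ren} treated bounded semicontinuous semisolutions for $\si=I_d$, under an additional continuity condition on $F$. Fully nonlinear degenerate equations were considered in \cite{RTZ2}, under uniform continuity for an $L^p$-type distance.

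The second kind uses pointwise tangency, as in the Crandall--Lions theory \cite{CIL}. It has fewer test functions, so a comparison theorem for it is a stronger statement. Such theorems were obtained by Cosso and Russo \cite{CR} for the heat equation, and by Zhou \cite{Zhou} and Cosso, Gozzi, Rosestolato and Russo \cite{CGRR} for Bellman equations with Lipschitz data. Tang and Zhou \cite{TZ} extended the approach of \cite{Zhou} to general fully nonlinear equations. All these works give sufficient conditions, based on quantitative regularity of the coefficients. In the opposite direction, comparison is known to imply uniqueness for Markovian martingale problems; see Bayraktar and S\^irbu \cite{BS}, Costantini and Kurtz \cite{CK}, and Wang and Zhang \cite{WZ} for forward--backward systems.

Our main result, Theorem \ref{thm:iff}, closes the gap between the two directions. For continuous $b,\si,F$, with $F$ at most quadratic in $z$, \emph{comparison for bounded semicontinuous Crandall--Lions semisolutions is equivalent to uniqueness for the system \eqref{FB}}. To our knowledge this is new even for Markovian equations. Theorem \ref{thm:comparison} gives an explicit version. It assumes only weak wellposedness of the forward equation, a one-sided Osgood condition in $y$, and uniform continuity or a quadratic-type modulus in $z$. It contains the comparison theorems of \cite{RTZ} and \cite{Ren}, and it applies to the non-dominated definition when $F$ is continuous. We also settle a question raised in the introduction of \cite{RTZ}: for the non-dominated family, a continuous solution of the heat equation may be nowhere punctually differentiable (Example \ref{eg:Borel}).

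The proof does not double the variables. From a subsolution of a linear equation, a finite-dimensional minimax argument produces a finite tree of paths along which the subsolution increases in mean. These trees converge to a weak solution of the forward equation. An exponential change of variable then reduces \eqref{PPDE} to countably many linear inequalities. Several ideas are borrowed. Identifying subsolutions with submartingales goes back to Lions \cite{Lions} and is central in \cite{RTZ}. The minimax step is in the spirit of the convex duality of Fleming and Vermes \cite{FV}, and the trees are akin to the approximate trajectories of viability theory; see \cite{GP,Keller} for path-dependent equations. The use of a smooth variational principle is due to \cite{CR}, and our gauge function is a variant of that of \cite{Zhou}. The treatment of quadratic backward equations follows Kobylanski \cite{Kob}. Unlike several of the works above, we do not treat fully nonlinear equations.

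Section \ref{sec:prelim} collects facts on martingale problems, and Section \ref{sec:visc} gives the definitions. Section \ref{sec:comp} states the main results, proves the sufficient conditions and gives the counterexamples. Section \ref{sec:exist} proves necessity and existence. Two technical proofs are in Section \ref{sec:app}.

\section{Preliminaries}\label{sec:prelim}

Let $\O:=\{\o\in C([0,T];\R^d):\o_0=0\}$, with canonical process $B$ and canonical filtration $(\cF_s)$. Stopping times of this filtration are called \emph{raw}. Otherwise, probabilistic notions under a measure $\P$ refer to the usual augmentation $(\cF^\P_s)$. Put $\Th^t:=[t,T]\times\O$, $\Th:=\Th^0$, $\|\o\|_s:=\sup_{r\le s}|\o_r|$, and
\[
\bd(\th,\th'):=|s-t|+\|\o_{\cdot\wedge t}-\o'_{\cdot\wedge s}\|_T\qquad\text{for }\th=(t,\o),\ \th'=(s,\o').
\]
We identify points at distance zero. Then $\Th$ is complete and separable, and functions on $\Th$ are nonanticipative. We write usc and lsc for upper and lower semicontinuous, and $O_r(\th):=\{\th'\in\Th^t:\bd(\th,\th')<r\}$. A path that leaves $O_r(\th)$ never returns to it.

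Let $b:\Th\to\R^d$, $\si:\Th\to\R^{d\times d}$ and $a:=\si\si^{\rm T}$. For $\th=(t,\o)$, let $\cS(\th)$ be the set of probability measures under which $B=\o$ on $[0,t]$ and
\[
M_s:=B_s-B_t-\int_t^sb(r,B)dr,\qquad s\in[t,T],
\]
is a local martingale with bracket $\int_t^\cdot a(r,B)dr$. These are the laws of the weak solutions of the forward equation in \eqref{FB}. The following assumption is in force throughout.

\begin{assum}\label{ass:si}
The coefficients $b$ and $\si$ are continuous, and $\cS(\th)\ne\emptyset$ for all $\th\in\Th$.
\end{assum}

The second requirement only excludes explosion, and it holds under linear growth. Weak uniqueness is the condition
\begin{equation}\tag{U}\label{U}
\cS(\th)\text{ consists of a single measure }\P_\th,\text{ for every }\th\in\Th .
\end{equation}

Let $\si^+$ be the Moore--Penrose inverse and $W:=\int_t^\cdot\si^+dM$. Then $dM=\si dW$, and $d\langle W\rangle/ds$ is the orthogonal projection on the range of $\si^{\rm T}$. By the Kunita--Watanabe inequality, each real semimartingale $Y$ determines a process $Z^Y$ in that range with
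\[
d[Y,W]=Z^Yds\qquad\text{and}\qquad|Z^Y|^2ds\le d\langle Y^c\rangle .
\]

\begin{lem}\label{lem:MP}
{\rm(i)} The set $\cS(\th)$ is convex. If $\P\in\cS(\th)$ and $D\ge0$ is a bounded $\P$-martingale with mean one and $[D,B]=0$, then $D_T\P\in\cS(\th)$. For a raw stopping time $\tau\ge t$, the conditional law $\P^{\tau,\o'}$ given $\cF_\tau$ belongs to $\cS(\tau(\o'),\o')$ for $\P$-a.e.\ $\o'$. Local submartingales, brackets and stochastic integrals on $[\tau,T]$ are preserved by almost all these laws.

{\rm(ii)} Under \eqref{U}, a measure that satisfies the conditions defining $\cS(\th)$ up to a raw stopping time $H\ge t$ agrees with $\P_\th$ on $\cF_H$.

{\rm(iii)} Under \eqref{U}, $\cF_t^{\P_\th}$ is trivial and every $\P_\th$-local martingale is a constant plus a stochastic integral with respect to $W$. Every stopping time is predictable and a.s.\ equal to a raw one.
\end{lem}

\begin{proof}
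These facts are classical. For (i), use Girsanov's theorem and \cite[Theorem 1.2.10]{SV}. For (ii), the map $\th\mapsto\P_\th$ is Borel because its graph is. Concatenating the given measure with $\P_{(H,B)}$ as in \cite[Theorem 6.1.2]{SV} gives an element of $\cS(\th)$. The representation in (iii) is \cite[Theorem III.4.29]{JS}. It makes all martingales continuous, hence all stopping times predictable, and \cite[IV.78]{DM} applies.
\end{proof}

\section{Viscosity solutions of semilinear path-dependent PDEs}\label{sec:visc}

The nonlinearity $F:\Th\times\R\times\R^d\to\R$ always satisfies the following local condition.

\begin{assum}\label{ass:F}
$F$ is Borel, and $|F(\th,y,z)|\le\Lambda(\th,y)(1+|z|^2)$ for some continuous function $\Lambda$.
\end{assum}

For bounded semisolutions we use the global bound
\begin{equation}\tag{Q}\label{Q}
|F(\th,y,z)|\le C_0(1+|y|+|z|^2)\qquad\text{for some }C_0\ge1 .
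\end{equation}
Each definition or statement about subsolutions has a counterpart for supersolutions, obtained by changing $(u,F)$ into $(-u,-F(\th,-y,-z))$. We use it without further comment.

\subsection{Definition via test functions}

Consider functionals of a time $s\in[t,T]$ and a c\`adl\`ag path which have one horizontal and two vertical derivatives in the sense of \cite{Dupire}, and which are $\bd$-continuous together with these derivatives. Let $C^{1,2}(\Th^t)$ be the set of their restrictions to $\Th^t$. For such $\f$ and every continuous semimartingale $X$, the functional It\^o formula holds \cite{Dupire,CF,CR}:
\[
d\f(s,X)=\pa_t\f\,ds+\pa_\o\f\cdot dX_s+\tfrac12\Tr[\pa^2_{\o\o}\f\,d\langle X\rangle_s].
\]
Applying it to processes with constant characteristics, we see that $\cL\f(\th)\ge0$ and $\pa_\o\f(\th)=0$ whenever $\f$ has a local minimum on $\Th^t$ at $\th=(t,\o)$, $t<T$.

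\begin{defn}\label{def:CL}
A locally bounded usc function $u$ is a \emph{viscosity subsolution} of \eqref{PPDE} if
\[
-\cL\f(\th)-F\big(\th,u(\th),\si^{\rm T}\pa_\o\f(\th)\big)\le0
\]
whenever $\th=(t,\o)$, $t<T$, $\f\in C^{1,2}(\Th^t)$, and $u-\f$ has a local maximum on $\Th^t$ at $\th$. A viscosity solution is both a subsolution and a supersolution.
\end{defn}

We shall need a smooth substitute for the distance. For $\th=(t,\o)$ and $\th'=(s,\o')\in\Th^t$, put $\Delta:=\o'_s-\o_t$, $N:=\|\o'-\o_{\cdot\wedge t}\|_s$, and, with $0/0:=0$,
\begin{equation}\label{gauge}
\kappa_\th(\th'):=\frac{(N^2-|\Delta|^2)^3}{N^2}+|\Delta|^4,\qquad\rho_\th(\th'):=(s-t)^2+\kappa_\th(\th').
\end{equation}
On c\`adl\`ag paths $\kappa_\th=((m-|\Delta|^2)^+)^3/m+|\Delta|^4$, where $m:=\sup_{r<s}|\o'_r-\o_{r\wedge t}|^2$ is not affected by vertical perturbations. Differentiating in $\Delta$ shows that $\kappa_\th\in C^{1,2}(\Th^t)$. Moreover $\frac18\le(1-x)^3+x^2\le1$ on $[0,1]$, so
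\begin{equation}\label{kappa}
\tfrac18N^4\le\kappa_\th\le N^4,\qquad\pa_t\kappa_\th=0,\qquad|\pa_\o\kappa_\th|\le CN^3,\qquad|\pa^2_{\o\o}\kappa_\th|\le CN^2 .
\end{equation}

\begin{rem}\label{rem:notions}
For $u$ of polynomial growth, one can cut off $\f$ and add a multiple of $\rho_\th+\rho_\th^p$ to make the maximum global. So Definition \ref{def:CL} is that of \cite{Zhou,CGRR}, up to the convention $\o_0=0$. Pointwise tangency implies tangency in mean under any family of measures. Hence semicontinuous, locally bounded semisolutions in the sense of \cite{EKTZ,ETZ1} satisfy Definition \ref{def:CL}.
\end{rem}

\subsection{Definition via semijets}

Assume \eqref{U} and let $L\ge0$. For a progressive process $\l$, let $\P^\l_\th$ have density $\mathcal E(\int\l\cdot dW)_T$ with respect to $\P_\th$, and put $\cP_L(\th):=\{\P_\th^\l:|\l|\le L\}$. We write $(\alpha,\beta)\in\cJ_Lu(\th)$ if there is a raw stopping time $H>t$, up to which $u,b,\si,B$ are bounded, such that
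\[
\E^\P\big[u(\tau,B)-\alpha(\tau-t)-\beta\cdot M_\tau\big]\le u(\th)\qquad\text{for all }\P\in\cP_L(\th)\text{ and all raw }\tau\in[t,H].
\]

\begin{defn}\label{def:PL}
A locally bounded usc function $u$ is a \emph{$\cP_L$-viscosity subsolution} if $-\alpha-F(\th,u(\th),\si^{\rm T}(\th)\beta)\le0$ for all $\th\in[0,T)\times\O$ and $(\alpha,\beta)\in\cJ_Lu(\th)$.
\end{defn}

For $b=0$ and continuous $u$, this is the notion of \cite{RTZ}; see their Proposition 3.8. Every $\cP_L$-viscosity subsolution is a viscosity subsolution. Indeed, if $u-\f$ has a local maximum at $\th$, then It\^o's formula gives $(\cL\f(\th)+\e,\pa_\o\f(\th))\in\cJ_Lu(\th)$ for every $\e>0$.

\subsection{Nonlinear submartingales}

\begin{defn}
Let $\P\in\cS(\th)$. A c\`adl\`ag semimartingale $Y$ is an \emph{$F$-submartingale} if $Y+\int_t^\cdot F(s,B,Y_s,Z^Y_s)ds$ is a local submartingale. It is an \emph{$F$-martingale} if this process is a local martingale.
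\end{defn}

We often omit the argument $(s,B)$. Under \eqref{U}, each semimartingale can be written $dY=Z\cdot dW+dA$, with $Z=Z^Y$ and $A$ predictable of finite variation. It is an $F$-submartingale if and only if $dA\ge-F(Y,Z)ds$. The $F$-martingales are then the solutions of the backward equation in \eqref{FB}.

With or without \eqref{U}, let $Y$ be a bounded $F$-submartingale and let $\f$ be smooth. By It\^o's formula and convexity, for $k>0$,
\begin{equation}\label{exp}
e^{k(Y-\f)}-k\int e^{k(Y-\f)}\Big[\frac k2|Z^Y-\si^{\rm T}\pa_\o\f|^2-F(Y,Z^Y)-\cL\f\Big]ds\quad\text{is a local submartingale.}
\end{equation}
Under \eqref{Q}, take $\f=0$ and $k=4C_0$. We find that
\begin{equation}\label{BMO}
e^{4C_0Y_s}+Cs\ \text{ is a submartingale, and }\int Z^Y\cdot dW\text{ is a BMO martingale},
\end{equation}
where $C$ depends only on $C_0$ and $\sup|Y|$.

\section{Comparison result}\label{sec:comp}

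\subsection{Main results}

For $S\in(0,T]$, let $C_b(\cF_S)$ be the set of bounded continuous $\cF_S$-measurable functions on $\O$.

\begin{thm}\label{thm:iff}
Let $F$ be continuous and satisfy \eqref{Q}. The following are equivalent.

{\rm(i)} For every $S\in(0,T]$, every bounded viscosity subsolution $u$ and every bounded viscosity supersolution $v$ of \eqref{PPDE} on $[0,S]\times\O$, the inequality $u_S\le v_S$ implies $u\le v$.

{\rm(ii)} Condition \eqref{U} holds and, for all $\th=(t,\o)$, $S\in(t,T]$ and $\xi\in C_b(\cF_S)$, there is at most one bounded $F$-martingale under $\P_\th$ with $Y_S=\xi$.
\end{thm}

The next assumption is an explicit sufficient condition on the backward equation.

\begin{assum}\label{ass:mod}
There are $\iota\in\{0,1\}$, a concave nondecreasing function $\varpi\ge0$ with $\int_{0+}dr/\varpi(r)=\infty$, and constants $(C_\e)_{\e>0}$ such that, for all $\th,z,z'$, all $y\ge y'$ and all $\e>0$,
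\[
F(\th,y,z)-F(\th,y',z')\le\varpi(y-y')+\e+C_\e(1+\iota|z|+\iota|z'|)|z-z'| .
\]
\end{assum}

With $\iota=0$, this covers any $F$ that is monotone or Lipschitz in $y$ and uniformly continuous in $z$. With $\iota=1$, it also covers nonconvex quadratic terms.

\begin{thm}\label{thm:comparison}
Let \eqref{U} and Assumption \ref{ass:mod} hold. Let $u$ and $v$ be a subsolution and a supersolution of \eqref{PPDE}, either in the viscosity sense with $F$ continuous, or in the $\cP_L$-viscosity sense for some $L\ge0$ with $F$ only Borel. Assume one of the following:

{\rm(a)} $\iota=0$ and, for each $\th$, $\sup_{s\ge t}(u-v)^+(s,B)\in L^p(\P_\th)$ for some $p>1$;

{\rm(b)} $\iota=1$, \eqref{Q} holds, and $u,v$ are bounded.

\noindent If $u_T\le v_T$, then $u\le v$ on $\Th$.
\end{thm}

Theorem 4.1 of \cite{RTZ} is the special case of (a) where $b=0$, $\si$ is Lipschitz, $F$ is Lipschitz in $(y,z)$, $u,v$ are continuous and $p=2$. Combining the two theorems gives the following.

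\begin{cor}
Let $F$ be continuous and satisfy \eqref{Q} and Assumption \ref{ass:mod}. Then the comparison principle of Theorem \ref{thm:iff}\,{\rm(i)} holds if and only if \eqref{U} holds.
\end{cor}

For example, \eqref{U} holds for bounded continuous Markovian coefficients with $a$ invertible \cite{SV}, under the Yamada--Watanabe conditions, and for the delay equations with H\"older coefficients studied in \cite{KS}. Both theorems rest on the following structure result, which needs no modulus of continuity for $F$.

\begin{thm}\label{thm:structure}
Let \eqref{U} hold. Let $u$ be a viscosity subsolution with $F$ continuous, or a $\cP_L$-viscosity subsolution with $F$ Borel. Then, for every $\th\in\Th$, the process $u(\cdot,B)$ is an $F$-submartingale under $\P_\th$. In particular, its paths are a.s.\ c\`adl\`ag.
\end{thm}

By Lemma \ref{lem:MP}(ii), condition \eqref{U} passes to every horizon $S\le T$. We therefore take $S=T$ in the proofs when convenient.

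\subsection{Partial comparison}

In this subsection and the next, $b$ and $\si$ are bounded and continuous on $\Th^{t_0}$, and \eqref{U} is not assumed. The functions $w$ and $f$ are bounded and usc on $\Th^{t_0}$, and
\begin{equation}\label{lin}
-\cL w\le f\quad\text{in the viscosity sense.}
\end{equation}
We use the following form of the Borwein--Preiss principle, taken from \cite{Zhou}. Its short proof is recalled in Section \ref{sec:app}.

\begin{lem}\label{lem:BP}
Let $g$ be usc and bounded above on $[t,t']\times\O$, and let $\delta>0$. There are points $\th^i$, $i\ge0$, and $\th^*$ in this set, with times $t_i\uparrow t^*$, such that $\rho_{\th^i}(\th^*)\le2^{-i}$ and $g(\th^*)\ge\sup g-\delta$, and such that $g-\delta\sum_i2^{-i}\rho_{\th^i}$ attains its maximum over $[t^*,t']\times\O$ at $\th^*$.
\end{lem}

\begin{lem}\label{lem:partial}
Let $t_0\le t<t'\le T$ and let $\f\in C^{1,2}(\Th^t)$ be bounded below on $[t,t']\times\O$. Then, for all $\o$,
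\[
(w-\f)(t,\o)\le\sup_\O\,(w-\f)(t',\cdot)+(t'-t)\sup_{[t,t')\times\O}(f+\cL\f).
\]
\end{lem}

\begin{proof}
We may assume that $c:=\sup(f+\cL\f)$ is finite. Let $c'>c$ and $g:=w-\f-c'(t'-s)$. It suffices to show that $\sup g\le\sup g(t',\cdot)$. If not, Lemma \ref{lem:BP} gives $t^*<t'$ for all small $\delta$. By \eqref{kappa}, the series $\pi:=\delta\sum_i2^{-i}\rho_{\th^i}$ belongs to $C^{1,2}(\Th^{t^*})$, and $|\cL\pi(\th^*)|\le C\delta$ with $C$ independent of $\delta$. Testing \eqref{lin} with $\f+c'(t'-s)+\pi$ gives $c'\le(f+\cL\f+\cL\pi)(\th^*)\le c+C\delta$. This is false for small $\delta$.
\end{proof}

\subsection{A fundamental lemma}

The next lemma turns the viscosity inequality into one step of a random walk on path space. Given $\th=(t,\o)$, we use the functions $\Delta$ and $N$ of \eqref{gauge}, and $R(s,\o'):=\|\o'-\o\|_t$. The function $R$ extends to c\`adl\`ag paths as a supremum over $[0,t)$, so it belongs to $C^{1,2}(\Th^t)$ and its derivatives vanish.

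\begin{lem}\label{lem:step}
There is a constant $C$ with the following property. For all $\th=(t,\o)\in\Th^{t_0}$ and $0<h\le1\wedge(T-t)$, there are finitely supported probability measures $\nu$ on $\{t+h\}\times\O$ and $\mu$ on $[t,t+h)\times\O$ such that
\begin{gather}
w(\th)\le\nu(w)+h\mu(f)+Ch^2,\label{s1}\\
\nu(N^4)+\mu(N^4)+\nu(R)\le Ch^2,\label{s2}\\
|\nu(\Delta)-h\mu(b)|+|\nu(\Delta\Delta^{\rm T})-h\mu(a)|\le Ch^{3/2}.\label{s3}
\end{gather}
\end{lem}

\begin{proof}
Let $\psi:=e^{-(s-t)/h}\kappa_\th$. By \eqref{kappa} and Young's inequality, $\cL\kappa_\th\le C(N^2+N^3)\le N^4/(16h)+Ch$. Hence, on $[t,t+h]\times\O$,
\begin{equation}\label{psi}
\psi\ge\frac{N^4}{8e},\qquad\cL\psi\le Ch-\frac{N^4}{16eh}.
\end{equation}
Let $(\Phi_1,\Phi_2,\Phi_3,\Phi_4):=(\Delta,\Delta\Delta^{\rm T},\psi,R)$. All four vanish at $\th$. For finitely supported $(\nu,\mu)$, put
\[
V_0:=\nu(w)+h\mu(f)-w(\th),\qquad V_i:=\nu(\Phi_i)-h\mu(\cL\Phi_i),\quad1\le i\le4 .
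\]
Let $\mathcal K$ be the compact convex set of multipliers $\l=(\l_1,\dots,\l_4)$ with $|\l_1|,|\l_2|\le h^{-2}$ and $\l_3-1,\l_4\in[0,h^{-2}]$. For $\l\in\mathcal K$, the function $\sum_i\l_i\cdot\Phi_i$ is bounded below, by \eqref{psi}. Lemma \ref{lem:partial} then says that
\[
\sup_{\nu,\mu}\Big(V_0-\sum_{i=1}^4\l_i\cdot V_i\Big)\ge0 .
\]
This expression is affine in $(\nu,\mu)$, and affine and continuous in $\l$. By the minimax theorem \cite{Fan}, there is a pair $(\nu,\mu)$ for which its minimum over $\mathcal K$ is at least $-h^2$. Since $V_4=\nu(R)\ge0$, this reads
\[
V_0-V_3-h^{-2}\big(|V_1|+|V_2|+V_3^++V_4\big)\ge-h^2 .
\]
Now $V_0\le C$, and \eqref{psi} gives $V_3\ge(\nu(N^4)+\mu(N^4))/(16e)-Ch^2$. Therefore $V_0\ge-Ch^2$ and $|V_1|+|V_2|+V_3^++V_4\le Ch^2$. This yields \eqref{s1} and \eqref{s2}. Finally, $\cL\Delta=b$, $\cL(\Delta\Delta^{\rm T})=a+b\Delta^{\rm T}+\Delta b^{\rm T}$ and $\mu(|\Delta|)\le Ch^{1/2}$, which gives \eqref{s3}.
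\end{proof}

\begin{prop}\label{prop:viab}
For all $\th=(t,\o)\in\Th^{t_0}$ and $t'\in(t,T]$, there is a measure $\P$ which satisfies the conditions defining $\cS(\th)$ up to time $t'$, and for which
\[
w(\th)\le\E^\P\Big[w(t',B)+\int_t^{t'}f(s,B)ds\Big].
\]
\end{prop}

\begin{proof}
{\bf1.} Let $h:=(t'-t)/n$, with $n$ large, and $t_j:=t+jh$. On a finite probability space we build random points $\th_j=(t_j,\o^j)$ and $\th'_j$. Start from $\th_0:=\th$. Given the past up to $\th_j$, denoted by $\mathcal G_j$, draw $(\th_{j+1},\th_j')$ with the law $\nu\otimes\mu$ that Lemma \ref{lem:step} attaches to $\th_j$. Summing \eqref{s1} gives
\begin{equation}\label{sum}
w(\th)\le\E\Big[w(\th_n)+h\sum_{j<n}f(\th_j')\Big]+Ch .
\end{equation}
Put $x_j:=\o^j_{t_j}$. Let $X^n$ be the path which equals $\o$ on $[0,t]$, interpolates the points $(t_j,x_j)$ linearly, and is constant after $t'$. Let $N_j$ and $R_j$ be the values at $\th_{j+1}$ of the functions $N$ and $R$ centred at $\th_j$. By the triangle inequality,
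\[
\|\o^j-X^n\|_{t_j}\le\sum_iR_i+2\max_iN_i .
\]
By \eqref{s2}, the expectations of $\sum_iR_i$, $\sum_iN_i^4$ and $\sum_i\bd(\th'_i,\th_i)^4$ are $O(h)$. Hence
\begin{equation}\label{close}
\max_j\bd\big(\th_j,(t_j,X^n)\big)+\max_j\bd\big(\th'_j,(t_j,X^n)\big)\longrightarrow0\quad\text{in probability.}
\end{equation}

{\bf2.} By \eqref{s2} and \eqref{s3}, the increment $x_{j+1}-x_j$ has conditional mean $O(h)$ and conditional fourth moment $O(h^2)$. Burkholder's inequality gives $\E|x_j-x_i|^4\le C|t_j-t_i|^2$, so the laws of $X^n$ are tight. Let $\P$ be a limit point. For $g\in C_c^\infty(\R^d)$, Taylor's formula with \eqref{s2} and \eqref{s3} gives
\[
\E\Big[g(x_{j+1})-g(x_j)-h\,b(\th'_j)\cdot Dg(x_j)-\frac h2\Tr[a(\th'_j)D^2g(x_j)]\,\Big|\,\mathcal G_j\Big]=O(h^{3/2}).
\]
Sum over the $j$ with $s_1\le t_j<s_2$, and multiply by a bounded continuous $\cF_{s_1}$-measurable functional of $X^n$. Tightness, \eqref{close} and the continuity of $b$ and $a$ allow us to pass to the limit. We obtain that $g(B)-\int_t^\cdot(b\cdot Dg+\frac12\Tr[aD^2g])ds$ is a $\P$-martingale on $[t,t']$. So $\P$ has the required characteristics.

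Finally, replace $w$ and $f$ on the right of \eqref{sum} by bounded Lipschitz majorants, and pass to the limit using \eqref{close}. Letting the majorants decrease to $w$ and $f$ concludes the proof.
\end{proof}

\subsection{Subsolutions of the linear equation}

We return to Assumption \ref{ass:si} and localize. For $r\in(0,1]$, put $r':=r^2/16$.

\begin{prop}\label{prop:linear}
Let \eqref{U} hold, let $\th^0=(t_0,\o^0)$, and write $O_r:=O_r(\th^0)$. On $O_{3r}$, assume that $b,\si,w,f$ are bounded, that $w>0$ and $f$ are usc, and that \eqref{lin} holds. Let $\th=(t,\o)$ with $t\le t_0$. Then, under $\P_\th$, the process $w(s,B)+\int_{t_0}^sf$ coincides with a c\`adl\`ag submartingale on the random interval $\{s:(s,B)\in O_{r'}\}$.
\end{prop}

\begin{proof}
{\bf1.} By \eqref{kappa}, $\rho_{\th^0}\le r^4/256$ on $O_{r'}$ and $\rho_{\th^0}\ge r^4/128$ off $O_r$. So there is a smooth function $\chi\ge0$ of $\rho_{\th^0}$ which vanishes on $O_{r'}$ and equals $\sup_{O_{3r}}w$ off $O_r$. Put $K:=\sup_{O_{3r}}(|f|+|\cL\chi|)$ and define on $\Th^{t_0}$
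\[
\tilde w:=(w-\chi)^+\1_{O_{3r}},\qquad\tilde f:=f\1_{O_{r'}}+K\1_{O_{r'}^c}.
\]
Both functions are bounded and usc, and $\tilde w=0$ off $O_r$. Let $\tilde\cL$ be the operator obtained by multiplying $b$ and $\si$ by a continuous cutoff which equals $1$ on $O_r$ and $0$ off $O_{2r}$.

We claim that $-\tilde\cL\tilde w\le\tilde f$. If $\f$ is a test function at a point where $\tilde w>0$, then $\f+\chi$ is a test function for $w$. So $-\tilde\cL\f\le f+\cL\chi\le\tilde f$ there. A point where $\tilde w=0$ lies outside $O_{r'}$, and a test function at such a point has a local minimum. So $-\tilde\cL\f\le0\le\tilde f$ there.

{\bf2.} Apply Proposition \ref{prop:viab} to $\tilde w$, from any point $(s,\o')\in\Th^{t_0}$ and up to any time $s'>s$. The random variable $\tilde w(s',B)+\int_s^{s'}\tilde f$ is determined by the path up to its exit from $O_r$. By Lemma \ref{lem:MP}(ii), its expectation under the measure so obtained equals its expectation under $\P_{(s,\o')}$.

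Put $\Gamma_s:=\tilde w(s,B)+\int_{t_0}^s\tilde f$. By Lemma \ref{lem:MP}(i), $\Gamma_\tau\le\E^{\P_\th}[\Gamma_{\tau'}|\cF_\tau]$ for every raw $\tau\ge t_0$ and every $\cF_\tau$-measurable time $\tau'\ge\tau$. In particular, the right limits of $\Gamma$ along the rationals define a c\`adl\`ag submartingale $\hat\Gamma$, with $\hat\Gamma_T:=\Gamma_T$. Upper semicontinuity gives $\hat\Gamma\le\Gamma$. Letting $\tau'$ decrease to $\tau$ through rational values on $\{\tau<T\}$ gives $\E^{\P_\th}[\Gamma_\tau]\le\E^{\P_\th}[\hat\Gamma_\tau]$. Hence $\Gamma_\tau=\hat\Gamma_\tau$ a.s.\ for all raw $\tau$. By Lemma \ref{lem:MP}(iii) and the section theorem, $\Gamma$ and $\hat\Gamma$ are indistinguishable.
\end{proof}

\subsection{Subsolutions of the semilinear equation}

Let $F$ satisfy \eqref{Q} and be continuous in $(y,z)$. For integers $k>4C_0$, put
\begin{equation}\label{Fk}
F^k(\th,y,z):=\sup_{y',z'}\Big\{F(\th,y',z')-k|y-y'|-\frac k2|z-z'|^2\Big\}.
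\end{equation}
Then $F\le F^k\le2C_0(1+|y|+|z|^2)$, and $F^k\downarrow F$ as $k\to\infty$. The function $F^k$ is $k$-Lipschitz in $y$ and continuous in $z$. It is jointly continuous if $F$ is, because the supremum can locally be restricted to a compact set. For a process $Y$, $\beta\in\R^d$ and $\ell\in\R$, put
\[
E_s:=e^{k(Y_s-\beta\cdot B_s-\ell s)},\qquad\Gamma^{k,\beta}[Y]:=E+k\int E\,\big[\ell+\beta\cdot b+F^k(Y,\si^{\rm T}\beta)\big]ds .
\]

\begin{lem}\label{lem:criterion}
Let \eqref{U} hold and let $dY=Z\cdot dW+dA$ be a semimartingale under $\P_\th$. On any random interval, $dA\ge-F(Y,Z)ds$ if and only if the finite variation part of $\Gamma^{k,\beta}[Y]$ is nondecreasing for all integers $k>4C_0$ and all rational vectors $\beta$. The constant $\ell$ may depend on $(k,\beta)$.
\end{lem}

\begin{proof}
Let $\dot A$ be the density of the absolutely continuous part of $A$. By It\^o's formula, the singular part of the finite variation part of $\Gamma^{k,\beta}[Y]$ is nondecreasing if and only if that of $A$ is. Its absolutely continuous part has density
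\[
kE\Big[\dot A+\frac k2|Z-\si^{\rm T}\beta|^2+F^k(Y,\si^{\rm T}\beta)\Big].
\]
By \eqref{Fk}, the bracket is at least $\dot A+F(Y,Z)$. Conversely, suppose that it is nonnegative for all $k$ and $\beta$. Since $Z$ lies in the range of $\si^{\rm T}$, we may let $\si^{\rm T}\beta\to Z$ and then $k\to\infty$. This gives $\dot A+F(Y,Z)\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
Fix $\th=(t,\o)$, work under $\P_\th$, and put $Y:=u(\cdot,B)$. In Steps 1 and 2, $F$ is continuous.

{\bf1.} Take $\th^0\in\Th^t$ and $r$ so small that, on $O_{3r}(\th^0)$, the functions $b,\si,u$ are bounded and so is $\Lambda(\cdot,y)$, uniformly for $y$ in the range of $u$. After truncating the variable $y$ outside that range, we may assume that \eqref{Q} holds on this set. Fix $k$ and $\beta$. Choose $\ell$ so that $\ell+\beta\cdot b+F^k(\cdot,y,\si^{\rm T}\beta)\ge1$ on $O_{3r}(\th^0)$ for $|y|\le\sup_{O_{3r}(\th^0)}|u|$. Put
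\[
w:=e^{k(u-\beta\cdot\o_s-\ell s)},\qquad f:=kw\big[\ell+\beta\cdot b+F^k(\cdot,u,\si^{\rm T}\beta)\big].
\]
Since $F^k$ is $k$-Lipschitz in $y$, the choice of $\ell$ makes $f$ a continuous function of the point and of $u$ which is nondecreasing in $u$. Hence $f$ is usc.

Let $\phi$ be a test function for $w$, equal to $w$ at the contact point. Near that point we write $\phi=e^{k(\f-\beta\cdot\o_s-\ell s)}$, and $\f$ is a test function for $u$. With $z:=\si^{\rm T}\pa_\o\f$, we get at the contact point
\[
-\cL\phi=kw\Big[\ell+\beta\cdot b-\cL\f-\frac k2|z-\si^{\rm T}\beta|^2\Big]\le kw\Big[\ell+\beta\cdot b+F(\cdot,u,z)-\frac k2|z-\si^{\rm T}\beta|^2\Big]\le f .
\]
By Proposition \ref{prop:linear}, $\Gamma^{k,\beta}[Y]$ coincides with a c\`adl\`ag submartingale on $I:=\{s:(s,B)\in O_{r'}(\th^0)\}$. In particular, $Y$ coincides with a semimartingale on $I$.

{\bf2.} Every point of $(t,T]\times\O$ is interior to such a set $O_{r'}(\th^0)$: take $\th^0$ on the same path at a slightly earlier time. Choose countably many of these sets whose interiors cover $(t,T]\times\O$, and add one centred at $\th$. Let $I_0,I_1,\dots$ be the corresponding random intervals. Each $\1_{I_j}$ is an adapted c\`adl\`ag step process, so $Y\1_{I_0\cup\dots\cup I_n}$ is a semimartingale. By compactness, finitely many $I_j$ cover $[t,T]$, for almost every path. Hence $Y$ is a semimartingale \cite[Theorem II.6]{Protter}. Lemma \ref{lem:criterion} on each $I_j$ shows that it is an $F$-submartingale.

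{\bf3.} Now let $F$ be Borel and let $u$ be a $\cP_L$-viscosity subsolution. Then $u$ is a viscosity subsolution for the continuous nonlinearity $\Lambda(\th,y)(1+|z|^2)$. By Step 2, $dY=Z\cdot dW+dA$, and the singular part of $A$ is nondecreasing. It remains to show that $\dot A+F(Y,Z)\ge0$ almost everywhere. We adapt the proof of \cite[Proposition 4.16]{RTZ} so as to allow jumps.

Take versions of $Z$ and $\dot A$ that are predictable for the raw filtration. By the theorems of Lebesgue and Fubini, for a.e.\ $s$ we have almost surely, as $h\downarrow0$,
\[
\frac{A_{s+h}-A_s}h\to\dot A_s,\qquad\frac1h\int_s^{s+h}|Z_r-Z_s|dr\to0 .
\]
Fix such an $s$. For a.e.\ $\o'$, these limits and the decomposition of $Y$ also hold under $\P_{\th'}$, where $\th':=(s,\o')$. Fix such an $\o'$. Choose $\beta$ with $\si^{\rm T}(\th')\beta=Z(\th')$, and let $\alpha>\dot A(\th')$. Under $\P_{\th'}$, the process
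\[
J_r:=A_r-A_s+L\int_s^r|Z-\si^{\rm T}\beta|-\alpha(r-s)
\]
is a.s.\ negative for $r>s$ close to $s$. So $H_0:=\inf\{r>s:J_r>0\}\wedge T>s$ a.s. By Lemma \ref{lem:MP}(iii), $H_0$ is announced by raw stopping times, one of which, $H$, satisfies $s<H<H_0$ a.s. Since $\{H\le s\}\in\cF_s$, we have $H>s$ on every path that agrees with $\o'$ up to time $s$. We decrease $H$ so that $u,b,\si,B$ are bounded up to $H$.

Under any $\P\in\cP_L(\th')$, the bounded process $Y_r-Y_s-\alpha(r-s)-\beta\cdot(M_r-M_s)$ is dominated on $[s,H]$ by $J$ plus a local martingale starting from $0$. As $J\le0$, this local martingale is bounded below, hence a supermartingale. Thus $(\alpha,\beta)\in\cJ_Lu(\th')$, and so $\alpha+F(\th',u(\th'),Z(\th'))\ge0$. It remains to let $\alpha\downarrow\dot A(\th')$.
\end{proof}

\begin{cor}
Let \eqref{U} hold, and let $F$ be continuous and $L$-Lipschitz in $z$. A continuous function is a viscosity subsolution if and only if it is a $\cP_L$-viscosity subsolution.
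\end{cor}

\begin{proof}
Let $u$ be a viscosity subsolution and $(\alpha,\beta)\in\cJ_Lu(\th)$, with stopping time $H$. Suppose that $\alpha+F(\cdot,u,\si^{\rm T}\beta)<0$ at $\th$. After decreasing $H$, this quantity is at most $-c<0$ on $[t,H]$. Put $D:=u(\cdot,B)-\alpha(s-t)-\beta\cdot M$. By Theorem \ref{thm:structure}, $dD\ge(c-L|Z^D|)ds+Z^D\cdot dW$. With $\l:=LZ^D/|Z^D|$ we get $\E^{\P^\l_\th}[D_H]>u(\th)$, a contradiction. The converse was noted after Definition \ref{def:PL}.
\end{proof}

\subsection{Comparison for general semilinear PPDEs}

The following lemma uses standard arguments for backward equations; see \cite{Jia,Kob}.

\begin{lem}\label{lem:BSDE}
Let \eqref{U} and Assumption \ref{ass:mod} hold. Under $\P_\th$, let $Y$ be an $F$-submartingale and $Y'$ an $F$-supermartingale with $Y_T\le Y'_T$. Assume either that $\iota=0$ and $\sup_s(Y_s-Y_s')^+\in L^p$ for some $p>1$, or that $\iota=1$, \eqref{Q} holds and $Y,Y'$ are bounded. Then $Y\le Y'$. In the second case, Assumption \ref{ass:mod} is needed only for $y,y'$ in the range of $Y$ and $Y'$.
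\end{lem}

\begin{proof}
Put $D:=Y-Y'$. Fix $r\in[t,T]$ and $\e>0$, and let
\[
\l:=\1_{[r,T]}\,C_\e\big(1+\iota|Z^Y|+\iota|Z^{Y'}|\big)Z^D/|Z^D| .
\]
If $\iota=0$, then $\l$ is bounded. If $\iota=1$, then $\int\l\cdot dW$ is in BMO by \eqref{BMO}. In both cases $\P^\l_\th$ is a probability measure \cite[Theorem 2.3]{Kaz}. It agrees with $\P_\th$ on $\cF^{\P_\th}_r$, and it integrates $\sup D^+$.

By the Meyer--It\^o formula, $dD^+\ge\1_{\{D_->0\}}dD$. So $D^++\int(\varpi(D^+)+\e)ds$ is a $\P_\th^\l$-submartingale on $[r,T]$. By concavity, $g(s):=\E^{\P_\th^\l}[D_s^+]$ satisfies $g(s)\le\e T+\int_s^T\varpi(g)$. Bihari's inequality bounds $g(r)=\E^{\P_\th}[D_r^+]$ by a quantity which depends only on $(\e,\varpi,T)$ and tends to $0$ with $\e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:comparison}]
By Theorem \ref{thm:structure}, Lemma \ref{lem:BSDE} applies to $u(\cdot,B)$ and $v(\cdot,B)$ under each $\P_\th$. At the initial time it gives $u(\th)\le v(\th)$.
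\end{proof}

Without Assumption \ref{ass:mod}, we use extremal solutions instead. In a Brownian filtration these were constructed in \cite{Kob}. Section \ref{sec:app} gives a proof in our setting.

\begin{prop}\label{prop:max}
Let \eqref{U} hold, let $F$ be continuous with \eqref{Q}, and let $\xi\in C_b(\cF_T)$. Under each $\P_\th$, there is a bounded $F$-martingale $\overline Y$ with $\overline Y_T=\xi$ which dominates every bounded $F$-submartingale $Y$ with $Y_T\le\xi$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:iff}, {\rm(ii)}$\Rightarrow${\rm(i)}]
Since $u_S\le v_S$, with $u_S$ usc and $v_S$ lsc, Hahn's insertion theorem gives $\xi\in C_b(\cF_S)$ with $u_S\le\xi\le v_S$. By Theorem \ref{thm:structure} and Proposition \ref{prop:max}, under $\P_\th$ we have $u(\cdot,B)\le\overline Y$ and $v(\cdot,B)\ge\underline Y$, for two bounded $F$-martingales with terminal value $\xi$. These coincide by (ii). Hence $u(\th)\le v(\th)$.
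\end{proof}

\subsection{Sharpness}

In this subsection $d=1$, $b=0$ and $\si=1$. The first example shows that the condition on the backward equation in Theorem \ref{thm:iff} is not automatic, even for bounded $F$ independent of $y$.

\begin{eg}
Let $w(t,x):=\big((T-t-T/(1+e^x))^+\big)^3$ and $g:=-w_t-\frac12w_{xx}$. The function $g$ is bounded and continuous, and it vanishes on $\{w=0\}$. Also $w_x>0$ on $\{w>0\}$. Put $F(t,x,z):=g\,\min(1,|z|/w_x)$ on $\{w>0\}$, and $F:=0$ elsewhere. Then $F$ is bounded and continuous. With $x=\o_t$, both $0$ and $w$ are bounded classical solutions of \eqref{PPDE} with zero terminal value, but $w(0,0)>0$.
\end{eg}

The second example shows that continuity of $F$ cannot be replaced by measurability for Definition \ref{def:CL}, although it can for Definition \ref{def:PL}.

\begin{eg}\label{eg:Borel}
For $n\ge1$, let $h_n:=16^{-n}T$, $c_n:=8^{-n}$ and $\chi_n(x):=2\pi(1-|x/\e_n-1|)^+$. Put
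\[
\xi_n(\o):=\cos\Big(\sum_{j=1}^{16^n}\chi_n(\o_{jh_n}-\o_{(j-1)h_n})\Big),\qquad m_n(\th):=\E^{\P_\th}[\xi_n],\qquad m:=\sum_nc_nm_n .
\]
Let $\ell_n$ be the Lipschitz constant of $\xi_n$, and $\gamma_n:=\E^{\P_{(0,0)}}[e^{i\chi_n(B_{h_n})}]$. We choose $\e_n\in(0,h_n/n]$ inductively, so small that
\[
|\gamma_n|^{16^n}\ge\tfrac34\qquad\text{and}\qquad\e_n\sum_{j<n}c_j\ell_j\le\tfrac14c_n .
\]
The function $m$ is bounded and continuous, and it is a martingale under every $\P_\th$. So it is a viscosity solution of $-\cL m=0$.

Fix $\th=(t,\o)$ with $t<T$. For large $n$, let $[s_n-h_n,s_n]$ be the first interval of the $n$-th grid contained in $[t,T]$. For $x\in[0,\e_n]$, let $\th^{n,x}$ be the point at time $s_n$ obtained by keeping the path constant on $[t,s_n-h_n]$ and then increasing it linearly by $x$. Then $m_n(\th^{n,x})=\mathrm{Re}(\zeta e^{2\pi ix/\e_n})$, where $|\zeta|\ge\frac34$ and $\zeta$ does not depend on $x$. Estimating the terms $j<n$ by their Lipschitz constants and the terms $j>n$ by their size, we get
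\[
\max_xm(\th^{n,x})-\min_xm(\th^{n,x})\ge c_n\big(\tfrac32-\tfrac14-\tfrac27\big)\ge\tfrac12c_n .
\]
A smooth function varies by $O(h_n)$ along these paths, whereas $c_n/h_n\to\infty$. Consider the Borel set
\[
\Sigma:=\Big\{\th:\ t<T,\ \limsup_nh_n^{-1}\big(\max_xm(\th^{n,x})-m(\th)\big)<\infty\Big\}.
\]
It follows that $m$ can be touched from above only on $\Sigma$, and from below only off $\Sigma$. Therefore $m+T-t$ is a subsolution, and $m$ a supersolution, of $-\cL u=\1_\Sigma$. They have the same terminal value, so comparison fails.

The non-dominated family of \cite{ETZ1} contains the Dirac masses of the above paths for large $n$, and its localizing times are exit times. So the same dichotomy holds for test functions that are tangent in mean under this family. In particular, at no point are both semijets of $m$ nonempty, and $m$ is nowhere punctually differentiable in that sense.
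\end{eg}

\begin{rem}
Under \eqref{U}, the proof of Theorem \ref{thm:iff} treats each terminal value $\xi$ separately. In this form the equivalence fails beyond quadratic growth. Take $F=|z|^3$ and $\xi=0$. In the proof of Lemma \ref{lem:partial} we have $\pa_\o\pi(\th^*)=O(\delta)$, so that proof gives $u\le0\le v$ for bounded semisolutions with $u_T\le0\le v_T$. However, the backward equation has infinitely many bounded solutions \cite{DHB}.
\end{rem}

\section{Existence and necessity}\label{sec:exist}

In this section $F$ is continuous and satisfies \eqref{Q}. Condition \eqref{U} is not assumed.

\subsection{Construction of semisolutions}

Fix $S\le T$ and $\xi\in C_b(\cF_S)$. Put $y_s:=(1+\sup|\xi|)e^{2C_0(S-s)}-1$, and let $K\ge y_0$. For $\th\in[0,S]\times\O$, let $\cY(\th)$ be the set of pairs $(\P,Y)$ such that $\P\in\cS(\th)$ and $Y$ is an $F$-submartingale on $[t,S]$ with $|Y|\le K$ and $Y_S\le\xi$. This set is nonempty, because one can take $Y=-y$. Define
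\[
\bar u(\th):=\sup\big\{\P\text{-}\operatorname{ess\,sup}Y_t:(\P,Y)\in\cY(\th)\big\},
\]
and let $u$ be the usc envelope of $\bar u$.

\begin{prop}\label{prop:env}
The function $u$ is a bounded viscosity subsolution on $[0,S]\times\O$, with $u_S\le\xi$. Moreover, $Y\le u(\cdot,B)$ a.s.\ for every $(\P,Y)\in\cY(\th)$.
\end{prop}

\begin{proof}
{\bf1.} By Lemma \ref{lem:MP}(i), $Y_s\le\bar u(s,B)$ a.s.\ for each $s$. Since $Y$ is right-continuous and $u$ is usc, the last assertion follows.

Fix $\th=(t,\o)$. We claim that there are $\th_n=(t_n,\o^n)\to\th$ with $t_n\ge t$ and $\bar u(\th_n)\to u(\th)$. Take any sequence $\th_n\to\th$ with $\bar u(\th_n)\to u(\th)$. After conditioning on an event of the initial $\si$-field, we find $(\P_n,Y^n)\in\cY(\th_n)$ with
\begin{equation}\label{near}
Y^n_{t_n}\ge\bar u(\th_n)-1/n\quad\P_n\text{-a.s.}
\end{equation}
Suppose that $t_n<t$ for all $n$. By \eqref{BMO}, $\liminf_n\E^{\P_n}[e^{4C_0Y^n_t}]\ge e^{4C_0u(\th)}$. Since $b$ and $\si$ are bounded near $\th$, we have $(t,B)\to\th$ in $\P_n$-probability. As $Y^n_t\le\bar u(t,B)$, it follows that $\limsup_{\o'\to\o}\bar u(t,\o')\ge u(\th)$. This proves the claim. For $t=S$, the claim gives $u_S\le\xi$.

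{\bf2.} Let $t<S$, and let $\f\ge u$ be a test function with $\f(\th)=u(\th)$. Suppose that $\cL\f+F(\cdot,u,\si^{\rm T}\pa_\o\f)=-2c<0$ at $\th$. By continuity and \eqref{Q}, there are $r$ and $k$ such that, on $O_{2r}(\th)$, for all $y\in[-K,\f]$ and all $z$,
\[
\cL\f+F(\cdot,y,z)\le-c+k(\f-y)+\frac k2|z-\si^{\rm T}\pa_\o\f|^2 .
\]
We take $r<S-t$ so small that $b$ and $\si$ are bounded on this set. Take $\th_n$ as in the claim, and $(\P_n,Y^n)$ as in \eqref{near}. Let $H_n$ be the exit time from $O_r(\th)$ after $t_n$. Put $G:=1-e^{-k(\f-Y^n)}$, which takes values in $[0,1]$ on $[t_n,H_n]$.

By \eqref{exp} and the inequality $xe^{-x}\le1-e^{-x}$, the process $G+\int(kc-\gamma G)ds$ is a supermartingale on $[t_n,H_n]$, where $\gamma:=k(c+1)$. Therefore
\[
\E^{\P_n}[G_{t_n}]\ge kc\,\E^{\P_n}\Big[\int_{t_n}^{H_n}e^{-\gamma(s-t_n)}ds\Big].
\]
The left side tends to $0$ by \eqref{near}. The right side stays away from $0$, because $b$ and $\si$ are bounded on $O_r(\th)$. This is a contradiction.
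\end{proof}

Symmetrically, we obtain a bounded supersolution $v$ with $v_S\ge\xi$. It lies below all $F$-supermartingales that are bounded by $K$ and have terminal value at least $\xi$.

\subsection{Comparison implies uniqueness}

\begin{proof}[Proof of Theorem \ref{thm:iff}, {\rm(i)}$\Rightarrow${\rm(ii)}]
By (i), the functions just constructed satisfy $u\le v$, for any $S$, $\xi$ and $K$. If $Y$ and $Y'$ are bounded $F$-martingales under the same measure, with terminal value $\xi$, then $Y\le u(\cdot,B)\le v(\cdot,B)\le Y'$ for $K$ large. So the backward equation has at most one bounded solution. It remains to prove \eqref{U}.

{\bf1.} Let $\P,\P'\in\cS(\th)$ and $\Q:=\frac12(\P+\P')$. For $S>t$, write $d\P/d\Q=1+\eta_S$ on $\cF_S$, so that $|\eta_S|\le1$. We claim that
\begin{equation}\label{Hell}
\E^\Q[\eta_S^2]\le48C_0^2(S-t).
\end{equation}
We may assume that $h:=S-t\le1/(3C_0)$. Let $k:=2C_0$, and let $\xi\in C_b(\cF_S)$ with $|\xi|\le1$. The processes
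\[
Y_s:=-\frac1k\log\E^\P[e^{-k\xi}|\cF^\P_s]-3C_0(S-s),\qquad Y'_s:=\frac1k\log\E^{\P'}[e^{k\xi}|\cF_s^{\P'}]+3C_0(S-s)
\]
are bounded by $2$. By It\^o's formula and \eqref{Q}, $Y$ is an $F$-submartingale under $\P$ and $Y'$ is an $F$-supermartingale under $\P'$. The inequality $u(\th)\le v(\th)$ then gives
\[
\E^\P[e^{-k\xi}]\,\E^{\P'}[e^{k\xi}]\ge e^{-12C_0^2h}.
\]
By density in $L^1(\Q)$, this extends to all $\cF_S$-measurable $\xi$ with $|\xi|\le1$. Take $k\xi=\eta_S/2$. Since $(1+x)e^{-x/2}\le1+x/2-x^2/8$ on $[-1,1]$, each factor is at most $1-\E^\Q[\eta_S^2]/8$. This proves \eqref{Hell}.

{\bf2.} We claim that there is a constant $C_1$ such that, for every $\Q\in\cS(\th)$ and every $\Q$-local martingale $X$,
\begin{equation}\label{rate}
[X,B]=0\ \text{ and }\ |\Delta X|\le1\qquad\Longrightarrow\qquad d\langle X\rangle\le C_1ds .
\end{equation}
Here $\Delta X$ denotes the jumps of $X$. Assume first that $|X|\le2$, and let $\eta:=\frac14(X_{s'}-X_s)$ for $t\le s<s'$. By Lemma \ref{lem:MP}(i), the measures $(1\pm\eta)\Q$ belong to $\cS(\th)$. Their conditional laws $(1\pm\eta)\Q^{s,\o'}$ belong to $\cS(s,\o')$ for a.e.\ $\o'$. Applying \eqref{Hell} to these laws, with $S\downarrow s'$ (or $S=T$ if $s'=T$), gives $\E^\Q[\eta^2|\cF_s]\le48C_0^2(s'-s)$. This proves \eqref{rate} for such $X$.

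In general, apply this bound to $X-X_s$, started at a rational time $s$ and stopped at the first time $\tau_s$ at which its modulus exceeds $1$. The intervals $(s,\tau_s]$ cover $(t,T]$, so \eqref{rate} follows.

{\bf3.} Let $\P,\P',\Q$ be as in Step 1, and let $X_s:=\frac12\E^\Q[\eta_T|\cF_s^\Q]$. Since $M$ is a local martingale under both $\P$ and $\Q$, we have $[X,B]=0$. Letting $S\downarrow t$ in \eqref{Hell} gives $X_t=0$. Applying \eqref{rate} to arbitrarily large multiples of the continuous part $X^c$ gives $X^c=0$. By \eqref{rate} again, $\langle X\rangle$ is continuous, so $X$ does not jump at predictable times.

It remains to exclude totally inaccessible times. Let $\tau$ be one, and let $A$ be the continuous compensator of $\1_{\{\tau\le s\}}$. For $n\ge1$, the process $D_s:=(1+n\1_{\{\tau\le s\}})e^{-nA_s}$ is a bounded positive martingale of finite variation. So $D_T\Q$ belongs to $\cS(\th)$ and is equivalent to $\Q$. Under this measure, $\1_{\{\tau\le s\}}-(1+n)A_s$ is a local martingale of finite variation, with predictable bracket $(1+n)A$. By \eqref{rate}, $(1+n)dA\le C_1ds$ for every $n$. Hence $A=0$ and $\Q[\tau\le T]=0$.

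We conclude that $X=0$, that is, $\P=\P'$.
\end{proof}

\begin{thm}
Assume the equivalent conditions of Theorem \ref{thm:iff}. For each $\xi\in C_b(\cF_T)$, equation \eqref{PPDE} has a unique bounded viscosity solution with terminal value $\xi$. It is continuous, and its value at $\th$ is $Y_t$, where $Y$ is the bounded $F$-martingale under $\P_\th$ with $Y_T=\xi$.
\end{thm}

\begin{proof}
The process $Y$ exists by Proposition \ref{prop:max}, and the proof of that proposition gives $|Y|\le y_0$. By Proposition \ref{prop:env} and comparison, $v(\th)\le Y_t\le u(\th)\le v(\th)$. So $u=v$ is a continuous solution. Uniqueness follows from comparison.
\end{proof}

\section{Appendix}\label{sec:app}

\subsection{The variational principle}

\begin{proof}[Proof of Lemma \ref{lem:BP}]
Put $g_{-1}:=g$ and $E_{-1}:=[t,t']\times\O$. For $i\ge0$, choose $\th^i\in E_{i-1}$ with $g_{i-1}(\th^i)\ge\sup_{E_{i-1}}g_{i-1}-\delta4^{-i}$, and put
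\[
g_i:=g_{i-1}-\delta2^{-i}\rho_{\th^i},\qquad E_i:=\{\th\in E_{i-1}\cap\Th^{t_i}:g_i(\th)\ge g_i(\th^i)\}.
\]
The sets $E_i$ are closed, nonempty and decreasing, and $\rho_{\th^i}\le2^{-i}$ on $E_i$. So their intersection is a single point $\th^*$. The numbers $g_i(\th^i)$ are nondecreasing in $i$. Hence $g_\infty:=\lim_ig_i$ satisfies $g_\infty(\th^*)\ge g_i(\th^i)\ge g(\th^0)\ge\sup g-\delta$ for all $i$. If $\th\ne\th^*$ lies in $[t^*,t']\times\O$, let $i$ be the first index with $\th\notin E_i$. Then $g_\infty(\th)\le g_i(\th)<g_i(\th^i)\le g_\infty(\th^*)$.
\end{proof}

\subsection{Maximal solutions of the backward equation}

\begin{proof}[Proof of Proposition \ref{prop:max}]
{\bf1.} We first prove a stability property. Let $G$ and $G'$ be continuous in $(y,z)$ and satisfy \eqref{Q}. Let $(Y^n)$ be a monotone, uniformly bounded sequence of processes, each of which is a $G$-submartingale and a $G'$-supermartingale. We claim that the limit $Y$ has a modification with the same two properties.

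By \eqref{BMO} and dominated convergence, both processes $e^{\pm4C_0Y_s}+Cs$ are submartingales. So the right limits of $Y$ along the rationals exist, and they satisfy $Y_s\le Y_{s+}$ and $Y_s\ge Y_{s+}$ a.s. They define a modification of $Y$ which is a semimartingale. Stop at the first time when $|B|+|b|+|\si|$ exceeds a given level. The stopped processes $\Gamma^{k,\beta}[Y^n]$, built with $G$, are uniformly bounded submartingales by Lemma \ref{lem:criterion}. So their limit is a submartingale, and the same lemma shows that $Y$ is a $G$-submartingale. The other property is symmetric.

{\bf2.} For integers $k>4C_0$ and $n\ge1$, put
\[
G_k:=F^k\vee(-k),\qquad G_{k,n}(\th,y,z):=\inf_{z'}\{G_k(\th,y,z')+n|z-z'|\}.
\]
Then $G_{k,n}\uparrow G_k$ as $n\to\infty$, and $G_k\downarrow F$ as $k\to\infty$. Also $|G_k|\le2C_0(1+|y|+|z|^2)$. The function $G_k$ is $k$-Lipschitz in $y$, and $G_k+\frac k2|z|^2$ is convex in $z$ with quadratic growth. So $G_k$ satisfies Assumption \ref{ass:mod} with $\iota=1$, for $y,y'$ in any bounded set.

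The function $G_{k,n}$ is Lipschitz in $(y,z)$. By Lemma \ref{lem:MP}(iii), the contraction argument of \cite{PP} gives a square integrable $G_{k,n}$-martingale $Y^{k,n}$ with terminal value $\xi$. Let $y$ be the deterministic function of Section \ref{sec:exist}, with $S=T$. It is a $G_k$-supermartingale, and $-y$ is an $F$-submartingale. By Lemma \ref{lem:BSDE}, $Y^{k,n}$ increases with $n$ and lies between $-\sup|\xi|-kT$ and $y$. For $n\ge j$, it is a $G_k$-submartingale and a $G_{k,j}$-supermartingale. By Step 1, and letting $j\to\infty$, the limit $Y^k$ is a bounded $G_k$-martingale.

By Lemma \ref{lem:BSDE} for $G_k$, the process $Y^k$ dominates every bounded $F$-submartingale with terminal value at most $\xi$, and $-y\le Y^{k+1}\le Y^k\le y$. For $k\ge j$, $Y^k$ is a $G_j$-submartingale and an $F$-supermartingale. By Step 1, and letting $j\to\infty$, the limit $\overline Y:=\lim_kY^k$ is the required $F$-martingale.
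\end{proof}

\end{document}
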